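\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Finite-Sample Universal Prediction for Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For discrete memoryless sources, the Krichevsky-Trofimov mixture comes within a constant of the worst-case regret of Normalized Maximum Likelihood (NML). For general exponential families, the known results of this kind are asymptotic and, in dimension $d>1$, confined to compact parameter sets. We remove both restrictions for every regular exponential family. We introduce a prior that interpolates between those of Laplace and Jeffreys, and prove three results. (1) For every length $n>d$, the logarithm of its total mass equals the minimax regret $R_n$ up to $O(d\log(2+R_n/d))$, with absolute constants. The associated mixture is therefore first-order minimax, uniformly over all families and dimensions, whenever $n/d\to\infty$. (2) The same holds for the $\alpha$-NML predictors, whose excess regret decays essentially as $1/\alpha$. (3) Rissanen's formula for the minimax regret holds on the whole parameter space, in every dimension. This answers, for regular families, a question of Gr\"unwald.
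\end{abstract}

\begin{IEEEkeywords}
Universal prediction, exponential families, Normalized Maximum Likelihood, Jeffreys prior, stochastic complexity, R\'enyi redundancy.
\end{IEEEkeywords}

\section{Introduction}

A universal predictor must assign to every sequence nearly as much probability as the best member of a class $\{p_\theta:\theta\in\Theta\}$. Write $p^*(x^n)\triangleq\sup_\theta p_\theta(x^n)$. The worst-case regret of a predictor $\hat p$ is
\begin{equation}
R_{\max}(\hat p)\triangleq\sup_{x^n}\log\frac{p^*(x^n)}{\hat p(x^n)}.
\end{equation}
Its minimum is
\begin{equation}
R_n\triangleq\log S_n,\qquad S_n\triangleq\int p^*(x^n)\,dx^n,
\end{equation}
which is attained by the NML predictor $p^*/S_n$ when $S_n<\infty$ \cite{shtarkov}. This identity leaves two basic questions unanswered. How large is $R_n$? And can one do nearly as well by averaging over $\theta$, with a mixture $\int w(\theta)p_\theta\,d\theta$?

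For discrete memoryless sources (DMS) both answers are known, and the Krichevsky-Trofimov (KT) mixture is optimal up to a constant \cite{kt,xie}. Bondaschi and Gastpar \cite{bg}, motivated in part by the lack of such results for other classes, introduced the $\alpha$-NML predictors
\begin{equation}\label{anml}
\hat p_\alpha(x^n)\triangleq\frac1{Z_\alpha}\left\{\int_\Theta w(\theta)\,p_\theta^\alpha(x^n)\,d\theta\right\}^{1/\alpha},\qquad\alpha\ge1,
\end{equation}
where $Z_\alpha$ is a normalizing constant. These connect mixtures to NML. For DMS with $d$ parameters, they showed that the excess of $R_{\max}(\hat p_\alpha)$ over $R_n$ tends to $\frac d{2\alpha}\log2$.

The natural setting for these questions is that of exponential families, which includes log-linear models, Ising models and maximum entropy models. There the classical answer is Rissanen's formula \cite{rissanen}
\begin{equation}\label{riss}
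R_n=\frac d2\log\frac n{2\pi}+\log\int\sqrt{\det I(\theta)}\,d\theta+o(1),
\end{equation}
where $I$ is the Fisher information. It has two weaknesses. First, it is proved after restricting $\theta$ to a compact subset of the interior of $\Theta$. Whether the restriction can be dropped was posed as an open problem in \cite[Sec.~11.1]{grunwald}; see also \cite{gh}. Second, the $o(1)$ term depends on the family. The formula therefore says nothing at a given $n$, or when $d$ grows with $n$.

\subsection{Contributions}

Our only assumption is that the family is regular, meaning that its natural parameter space is open. We define a function $j_n(\theta)$ by taking the square root of the determinant of the \emph{sample} covariance before averaging, where Jeffreys' prior averages first. Let $J_n$ be its integral. The main result (Theorem~\ref{main}) is that, for every $n>d$,
\begin{equation}\label{intro}
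\log J_n-d\log\Big(25\Big(1+\frac{R_n}d\Big)\Big)\;\le\;R_n\;\le\;\log J_n+8(d+1),
\end{equation}
and the mixture with prior $j_n/J_n$ achieves the upper bound. No constant depends on the alphabet, the base measure or the sufficient statistic. In particular, this mixture has regret $(1+o(1))R_n$ whenever $n/d\to\infty$. For $n\le d/2$, by contrast, every mixture can fail to be first-order optimal. Theorem~\ref{alpha} gives the corresponding result for $\alpha$-NML, and determines the minimax R\'enyi regret to first order for every $\alpha>1$.

The upper bound comes from an inequality (Theorem~\ref{dom}) that replaces Laplace's approximation and holds for all sequences, whether or not NML exists. It also gives a KT-type guarantee, at every length, for the ordinary Jeffreys mixture. Finally, it proves \eqref{riss} without compactness (Theorem~\ref{asym}), together with the version for Luckiness NML that is needed when $R_n=\infty$.

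\subsection{Related work}

Clarke and Barron \cite{clarke} proved the average-case version of \eqref{riss} on compact sets. Xie and Barron \cite{xie} treated the whole simplex for DMS by giving extra prior weight to the boundary, an idea that we reuse. The R\'enyi regret of DMS was found in \cite{yagli}.

The closest works are those of Takeuchi and Barron \cite{tb} and of Gr\"unwald and Harremo\"es \cite{gh}. The first proves asymptotic minimaxity of variants of the Jeffreys mixture for exponential families, on compact sets in any dimension and on the whole parameter space for one-dimensional families. The second shows, in dimension one, that a finite Jeffreys integral implies $R_n<\infty$ and that the converse fails. Dowty \cite{dowty} bounded the Jeffreys integral of logistic regression models. Finite-sample results include upper bounds through metric entropy \cite{cl} or smoothness \cite{miya}, and Mourtada's characterization of the regret for Gaussian location models \cite{mourtada}.

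Our proofs borrow ideas from elsewhere. Generating a random parameter from random linear constraints goes back to Dempster \cite{dempster}, and data-dependent Jacobians resembling $j_n$ occur in fiducial inference \cite{hannig}. Our leave-one-out argument is in the spirit of the sampling lemmas for linear programs \cite{cs,gw}, and our density computation is of Kac-Rice type.

\subsection{Overview}

Section~II defines the prior. Section~III proves that its mixture dominates the maximum likelihood, and Section~IV proves \eqref{intro}. Section~V treats $\alpha$-NML, and Section~VI treats Rissanen's formula and luckiness. The longer proofs are in the appendices.

\subsection{Notation}

Logarithms are natural, $m\triangleq d+1$, and $(n)_k\triangleq n(n-1)\cdots(n-k+1)$. Let $\mu$ be a $\sigma$-finite measure on $\mathcal X$; integrals $dx^n$ are with respect to $\mu^n$. Let $T:\mathcal X\to\R^d$ be a statistic that is not almost everywhere contained in a hyperplane. We set
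\begin{equation}
p_\theta(x)=e^{\theta\cdot T(x)-\Lambda(\theta)},\qquad\Lambda(\theta)=\log\int e^{\theta\cdot T}d\mu,\qquad p_\theta(x^n)=\prod_ip_\theta(x_i).
\end{equation}
Throughout, $\Theta=\{\Lambda<\infty\}$ is nonempty and open. This is automatic for finite alphabets. We have $I=\nabla^2\Lambda$, and the relative entropy is
\begin{equation}
D(\theta_0\|\theta)=\Lambda(\theta)-\Lambda(\theta_0)-(\theta-\theta_0)\cdot\nabla\Lambda(\theta_0).
\end{equation}
Let $\mathcal C$ be the closed convex support of $T$. After removing a null set, $T(x)\in\mathcal C$ for all $x$. We use the standard facts that $\nabla\Lambda$ is a diffeomorphism from $\Theta$ onto the interior of $\mathcal C$, and that $D(\theta_0\|\cdot)$ has compact sublevel sets \cite{bn}.

Finally, put $q_y(\theta)\triangleq\theta\cdot y-\Lambda(\theta)$. Then $p_\theta(x^n)=e^{nq_{\bar T}(\theta)}$, where $\bar T$ is the sample mean of $T$. If $y=\nabla\Lambda(\theta_0)$, then $q_y(\theta)=\max q_y-D(\theta_0\|\theta)$.

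\section{The empirical Jeffreys prior}

\begin{dfn}
Let $V(x^n)\triangleq\sum_i(T(x_i)-\bar T)(T(x_i)-\bar T)^\top$. For $n\ge m$, set
\begin{equation}
j_n(\theta)\triangleq\E_\theta\sqrt{\det V(X^n)},\qquad J_n\triangleq\int_\Theta j_n(\theta)\,d\theta .
\end{equation}
If $J_n<\infty$, the \emph{empirical Jeffreys prior} is $w_n\triangleq j_n/J_n$.
\end{dfn}

We write $j\triangleq\sqrt{\det I}$ and $J\triangleq\int_\Theta j\,d\theta$ for the usual Jeffreys density and integral. It is convenient to use the vectors $t(x)\triangleq(1,T(x))\in\R^m$ and the matrix $G(x^n)\triangleq\sum_it(x_i)t(x_i)^\top$. By the Schur complement and Cauchy-Binet formulas,
\begin{equation}\label{cb}
n\det V=\det G=\sum_{|B|=m}(\det t_B)^2,
\end{equation}
where $t_B$ is the matrix with columns $t(x_i)$, $i\in B$.

\begin{lem}\label{growth}
The ratio $j_n(\theta)/\sqrt{(n-1)_d}$ is nondecreasing in $n\ge m$ and tends to $j(\theta)$. In particular, $j_n\le n^{d/2}j$. Moreover, $j_N\le(eN/n)^mj_n$ for $N\ge n\ge m$.
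\end{lem}
\begin{IEEEproof}
Put $W_n\triangleq\E_\theta\sqrt{\det G(X^n)}=\sqrt n\,j_n$ and $\rho=(N)_m/(n)_m$. Given $x^N$ with matrix $G$, let $G'$ be the matrix of a uniformly chosen subsample of size $n$. By \eqref{cb}, $\E\det G'=\det G/\rho$. Jensen's inequality and the bound $\det G'\le\sqrt{\det G'\det G}$ give, respectively,
\begin{equation}\label{W}
\sqrt\rho\,W_n\le W_N\qquad\text{and}\qquad W_N\le\rho\,W_n.
\end{equation}
The first inequality is the monotonicity claim. The second gives the last claim, because $(n)_m/n^m\ge m!/m^m\ge e^{-m}$. Also $\E_\theta\det G(X^n)=(n)_m\det\E_\theta[tt^\top]=(n)_m\det I$, so the ratio is at most $j$. It tends to $j$ by the law of large numbers and Fatou's lemma.
\end{IEEEproof}

\begin{ex}
For DMS on $m$ symbols with probabilities $p_1,\dots,p_m$, one has $j_m\propto\prod_ip_i$ and $d\theta=dp/\prod_ip_i$. Thus $w_m$ is Laplace's uniform prior on the simplex. As $n\to\infty$, $w_n$ tends to the Dirichlet prior of the KT predictor.
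\end{ex}

Both halves of \eqref{intro} use the following geometric fact.

\begin{lem}\label{cube}
Let $z_1,\dots,z_N$ span $\R^k$, let $\Gamma=\sum_iz_iz_i^\top$, and let $U_i$ be independent and uniform on $[0,1]$. Then $\sum_iU_iz_i$ has a density bounded by $2^{k/2}/\sqrt{\det\Gamma}$. Moreover, for every basis $(z_i)_{i\in B}$ and every $b\in\R^k$,
\begin{equation}\label{cube2}
\Pr\Big\{b-\sum_{i\notin B}U_iz_i\in\sum_{i\in B}[0,1]z_i\Big\}\le\frac{2^{k/2}|\det z_B|}{\sqrt{\det\Gamma}}.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\sigma(b)$ be the $(N-k)$-dimensional volume of $\{u\in[0,1]^N:\sum u_iz_i=b\}$. Ball \cite{ball} proved that a central section of the unit cube of codimension $k$ has volume at most $2^{k/2}$. Parallel sections are no larger, by Brunn's theorem, so $\sigma(b)\le2^{k/2}$. The density in question is $\sigma(b)/\sqrt{\det\Gamma}$. The probability in \eqref{cube2} is the volume of the projection of the section onto the coordinates outside $B$. This projection has Jacobian $|\det z_B|/\sqrt{\det\Gamma}$.
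\end{IEEEproof}

\section{Mixtures dominate the maximum likelihood}

Laplace's method finds prior mass near a maximizer $\theta_0$ of the likelihood by treating $I(\theta)$ as constant there. Without further assumptions, $I(\theta)$ can vary by an arbitrary factor over the region where the likelihood is nearly maximal. We instead construct a random parameter that is close to $\theta_0$ and whose density is controlled by $j_n$. Let $\psi(r)\triangleq e^r-1-r$.

\begin{lem}\label{vertex}
For every $\theta_0\in\Theta$ and $n\ge m$, there is a random pair $(r,\vartheta)\in\R\times\Theta$ with a density $f$ such that
\begin{align}
\E\big[\psi(r)+D(\theta_0\|\vartheta)\big]&\le2m/n,\label{close}\\
f(r,\theta)&\le2^{m/2}\big(1+e^{m(r+1)}\big)\sqrt n\,j_n(\theta).\label{dens}
\end{align}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{appA}. The pair is the minimizer of a random piecewise linear convex function.
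\end{IEEEproof}

\begin{thm}\label{dom}
Let $n\ge m$. For every $\theta_0\in\Theta$,
\begin{equation}\label{local}
\int_{\{\theta:\,D(\theta_0\|\theta)\le3m/n\}}e^{-nD(\theta_0\|\theta)}j_n(\theta)\,d\theta\ge e^{-8m}.
\end{equation}
Consequently, for every $y\in\mathcal C$ and every real $0<s\le n$,
\begin{equation}\label{global}
\sup_\theta e^{sq_y(\theta)}\le e^{8m}\int_\Theta e^{sq_y(\theta)}j_n(\theta)\,d\theta .
\end{equation}
In particular, $p^*(x^n)\le e^{8m}\int p_\theta(x^n)j_n(\theta)\,d\theta$ for every sequence $x^n$.
\end{thm}
\begin{IEEEproof}
By Markov's inequality, the event $\psi(r)+D(\theta_0\|\vartheta)\le3m/n$ has probability at least $1/3$. On this event $\psi(r)\le3$, so $r\le2$, and also $1\le e^{3m-n\psi(r)-nD(\theta_0\|\vartheta)}$. If $Q$ denotes the integral in \eqref{local}, then \eqref{dens} gives
\[
\frac13\le2\cdot2^{m/2}e^{6m}\,Q\,\sqrt n\int_\R e^{-n\psi(r)}dr .
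\]
Here $\sqrt n\int e^{-n\psi}dr=n!\,e^nn^{-n-1/2}\le e$. Since $6e\,2^{m/2}\le e^{2m}$ for $m\ge2$, \eqref{local} follows.

For \eqref{global}, fix $\theta_1\in\Theta$ and $\epsilon>0$, and let $F_\epsilon(\theta)=e^{sq_y(\theta)-\epsilon D(\theta_1\|\theta)}$. The point $(sy+\epsilon\nabla\Lambda(\theta_1))/(s+\epsilon)$ is interior to $\mathcal C$, so it equals $\nabla\Lambda(\theta_0)$ for some $\theta_0$. Then $F_\epsilon=(\sup F_\epsilon)\,e^{-(s+\epsilon)D(\theta_0\|\cdot)}$. By \eqref{local}, for every $\theta'\in\Theta$,
\[
\int e^{sq_y}j_n\,d\theta\ge\int F_\epsilon\,j_n\,d\theta\ge e^{-8m-3m\epsilon/n}F_\epsilon(\theta').
\]
Let $\epsilon\to0$ and take the supremum over $\theta'$.
\end{IEEEproof}

Since $j_n\le n^{d/2}j$, we obtain a guarantee for a predictor that does not know $n$.

\begin{cor}\label{jeff}
If $J<\infty$, then NML exists, and for every $n\ge1$ the mixture with Jeffreys' prior $j/J$ has worst-case regret at most
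\begin{equation}
\frac d2\log\max\{n,m\}+\log J+8m.
\end{equation}
\end{cor}

\begin{ex}
Theorem~\ref{dom} needs $\Theta$ to be open. For the inverse Gaussian family, $\Lambda(\theta)=-\sqrt{-2\theta}$ on $(-\infty,0]$. With $z=\sqrt{-2\theta}$,
\[
\int e^{-nD(\theta_0\|\theta)}j(\theta)\,d\theta=\int_0^\infty e^{-n(z-z_0)^2/(2z_0)}z^{-1/2}dz,
\]
which tends to $0$ as $z_0\to0$.
\end{ex}

\section{The minimax regret at every sample size}

\begin{thm}\label{main}
Let $n\ge m$. Then $R_n<\infty$ if and only if $J_n<\infty$. In that case, the mixture $\hat p$ with prior $w_n$ satisfies
\begin{equation}\label{two}
\log J_n-d\log\Big(25\Big(1+\frac{R_n}d\Big)\Big)\le R_n\le R_{\max}(\hat p)\le\log J_n+8m .
\end{equation}
\end{thm}
\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{dom}. For the lower bound we prove that
\begin{equation}\label{delta}
J_n\le(9/\delta)^d\,S_n^{1+\delta},\qquad0<\delta\le1.
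\end{equation}
The choice $\delta=d/(d+R_n)$ then gives the result, since $9e<25$. By Fubini's theorem,
\begin{equation}\label{fub}
J_n=\int\sqrt{\det V(x^n)}\left(\int_\Theta p_\theta(x^n)\,d\theta\right)dx^n.
\end{equation}
We bound the integrand by randomly reweighting the observations.

Fix $x^n$ with $\det V>0$, and let $\ell(\theta)=\log p_\theta(x^n)$. Then $\bar T$ is interior to $\mathcal C$, so the log-concave function $e^\ell$ is integrable and has a barycenter $\bar\theta$. The functional Santal\'o inequality \cite{akm,lehec} states that $\int e^{-\varphi}\int e^{-\varphi^*}\le(2\pi)^d$ when $e^{-\varphi}$ has finite positive integral and barycenter $0$. Here $\varphi^*$ is the Legendre transform. Applied to $\varphi=-\ell(\bar\theta+\cdot)$, it gives
\begin{equation}\label{sant}
\int e^{\ell}\,d\theta\int e^{-F(y)+\bar\theta\cdot y}\,dy\le(2\pi)^d,\qquad F(y)\triangleq\sup_\theta\{\ell(\theta)+\theta\cdot y\}.
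\end{equation}
Let $Y=\delta\sum_iU_i(T(x_i)-\bar T)$, with $U_i$ independent and uniform on $[0,1]$. Then $\E Y=0$. By Lemma~\ref{cube}, the density of $Y$ is at most $\kappa=2^{d/2}\delta^{-d}/\sqrt{\det V}$. By Jensen's inequality, the second integral in \eqref{sant} is at least $\kappa^{-1}e^{-\E F(Y)}$. Since $2\sqrt2\,\pi<9$,
\begin{equation}\label{vol}
\sqrt{\det V}\int e^\ell\,d\theta\le(9/\delta)^de^{\E F(Y)}.
\end{equation}

For $a\in\R_+^n$, let $\Phi(a)=\sup_\theta\sum_ia_i\log p_\theta(x_i)$. This function is convex and positively homogeneous. Put $c_i=(1+U_i-\bar U)/2\in[0,1]$, where $\bar U$ is the average of the $U_i$. Since $\sum_i(U_i-\bar U)=0$,
\[
F(Y)=\Phi\big((1-\delta)\mathbf 1+2\delta c\big)\le(1-\delta)\Phi(\mathbf 1)+2\delta\,\Phi(c).
\]
Given $U$, form a set $A$ by including each $i$ independently with probability $c_i$. By convexity, $\E\Phi(c)\le\E\Phi(\mathbf 1_A)=\E\log p^*(x_A)$. The substitution $U\mapsto\mathbf 1-U$ shows that $A$ and $A^c$ have the same law, and this law does not depend on $x^n$. Hence, by Jensen's inequality,
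\[
e^{\E F(Y)}\le\E\Big[p^*(x^n)^{1-\delta}\big(p^*(x_A)\,p^*(x_{A^c})\big)^\delta\Big].
\]
By H\"older's inequality, the integral of the right side over $x^n$ is at most $S_n^{1-\delta}\,\E(S_{|A|}S_{n-|A|})^\delta$, where $S_0=1$. The sequence $S_k$ is nondecreasing, because $\int p^*(x^k)\,dx_k\ge p^*(x^{k-1})$. So the integral is at most $S_n^{1+\delta}$. With \eqref{fub} and \eqref{vol}, this proves \eqref{delta}.
\end{IEEEproof}

\begin{cor}\label{uniform}
Consider any sequence of regular exponential families for which NML exists, with dimensions and lengths such that $n/d\to\infty$. Then $R_n/d\to\infty$, and both $\log J_n/R_n$ and $R_{\max}(\hat p)/R_n$ tend to $1$.
\end{cor}
\begin{IEEEproof}
Since $R_m\ge0$, we have $J_m\ge e^{-8m}$. By Lemma~\ref{growth},
\[
J_n\ge\tbinom{n-1}d^{1/2}J_m\ge e^{-8m}\big((n-1)/d\big)^{d/2}.
\]
The first inequality in \eqref{two} now forces $R_n/d\to\infty$, so both error terms in \eqref{two} are $o(R_n)$.
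\end{IEEEproof}

Some relation between $n$ and $d$ is necessary. Appendix~\ref{appC} constructs, for odd $d$ and $n\le d/2$, families with $R_n\to\infty$ in which every mixture has regret at least $(\frac{d+1}{2n}-o(1))R_n$.

Theorem~\ref{main} also settles the relation between the Jeffreys integral and the existence of NML. Since $S_1\le S_n\le S_1^n$, existence does not depend on $n$, and it is equivalent to $J_m<\infty$. By \eqref{cb}, $j_m(\theta)$ is proportional to the $L^1$ norm of the volume of the random simplex with vertices $T(X_1),\dots,T(X_m)$. The Jeffreys density is proportional to its $L^2$ norm. It is the $L^1$ norm that gives the exact criterion. The following variant of an example in \cite{gh} shows that the difference matters.

\begin{ex}
Let $T(x)=x$, and let $\mu$ consist of unit atoms at $0$ and $1$ together with the density $1/(x\log^2x)$ on $(0,\frac12)$. Then $p_\theta\le1$, so $R_n$ and $J_n$ are finite. As $z\to\infty$, however,
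\[
I(-z)\ge\Pr\nolimits_{-z}\{X=0\}\,\E_{-z}X^2\ge\frac{c}{z^2\log^2z}
\]
for some $c>0$, so $J=\infty$. Thus $j_n$ cannot be replaced by $n^{d/2}j$ in \eqref{two}.
\end{ex}

\section{$\alpha$-NML for exponential families}

The $\alpha$-regret of a predictor \cite{bg} is $R^{(\alpha)}(\hat p)\triangleq\sup_\theta D_\alpha(p_\theta\|\hat p)$, where $D_\alpha$ is the R\'enyi divergence on $\mathcal X^n$. It never exceeds $R_{\max}(\hat p)$. Define
\begin{equation}
\Delta\triangleq8m+m\log(2e\alpha)+d\log\Big(25\Big(1+\frac{R_n}d\Big)\Big).
\end{equation}

\begin{thm}\label{alpha}
Let $n\ge m$, $\alpha\ge1$ and $R_n<\infty$. The $\alpha$-NML predictor with prior $w_N$, $N=\lceil\alpha n\rceil$, satisfies
\begin{equation}\label{a1}
R_{\max}(\hat p_\alpha)\le R_n+\frac\Delta\alpha .
\end{equation}
If $\alpha>1$, then
\begin{equation}\label{a2}
R_n-\frac\Delta{\alpha-1}\le\inf_{\hat p}R^{(\alpha)}(\hat p)\le R_n .
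\end{equation}
\end{thm}
\begin{IEEEproof}
Let $M=e^{8m}J_N$. Lemma~\ref{growth} and Theorem~\ref{main} give $\log M\le R_n+\Delta$. By \eqref{global} with $s=\alpha n\le N$, and by $p_\theta\le p^*$,
\[
\frac{(p^*)^\alpha}M\le\int w_N\,p_\theta^\alpha\,d\theta\le(p^*)^{\alpha-1}\int w_N\,p_\theta\,d\theta .
\]
Take $\alpha$-th roots, integrate over $x^n$, and apply H\"older's inequality on the right. This gives
\begin{equation}\label{Z}
S_nM^{-1/\alpha}\le Z_\alpha\le S_n^{1-1/\alpha}.
\end{equation}
Therefore
\begin{equation}\label{aM}
R_{\max}(\hat p_\alpha)\le\log Z_\alpha+\frac{\log M}\alpha\le R_n+\frac{\log M-R_n}\alpha,
\end{equation}
which proves \eqref{a1}. For any predictor $\hat p$, H\"older's inequality gives Sibson's bound
\[
Z_\alpha^\alpha\le\iint w_N\,p_\theta^\alpha\,\hat p^{\,1-\alpha}\,dx^n\,d\theta\le e^{(\alpha-1)R^{(\alpha)}(\hat p)}.
\]
With the first inequality in \eqref{Z}, this proves the lower bound in \eqref{a2}. NML gives the upper bound.
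\end{IEEEproof}

Thus, for each fixed $\alpha>1$, the minimax $\alpha$-regret is $(1+o(1))\log J_n$ whenever $n/d\to\infty$. The same $\alpha$-NML predictor is then first-order optimal for both the $\alpha$-regret and the worst-case regret.

\section{Rissanen's formula without compactness}

For many families, such as the Gaussian and Poisson families, $R_n=\infty$. The usual remedy is a luckiness function \cite{grunwald}. We take the conjugate choice
\begin{equation}
L(\theta)=e^{-kD(\theta_1\|\theta)},\qquad R_n(L)\triangleq\log\int\sup_\theta L(\theta)\,p_\theta(x^n)\,dx^n,
\end{equation}
with $k\ge0$ and $\theta_1\in\Theta$. The case $k=0$ gives $R_n$. Another remedy is to keep only the sequences whose maximum likelihood estimate $\hat\theta$ lies in a set $A\subset\Theta$. For such a set, let
\[
A^\epsilon\triangleq\{\theta:D(\theta'\|\theta)<\epsilon\text{ for some }\theta'\in A\}.
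\]

\begin{thm}\label{asym}
The following hold for every regular exponential family.
\begin{enumerate}
\item For every $k\ge0$ and $\theta_1\in\Theta$,
\begin{equation}
\lim_{n\to\infty}\Big[R_n(L)-\frac d2\log\frac n{2\pi}\Big]=\log\int_\Theta L\,j\,d\theta,
\end{equation}
whether the right side is finite or not. If it is finite, a sequence of mixtures attains the luckiness regret $R_n(L)+o(1)$.
\item Let $A\subset\Theta$ be a Borel set with nonempty interior and Lebesgue-null boundary. If $\int_{A^\epsilon}j\,d\theta<\infty$ for some $\epsilon>0$, then
\begin{equation}
\log\int_{\{\hat\theta\in A\}}p^*(x^n)\,dx^n=\frac d2\log\frac n{2\pi}+\log\int_Aj\,d\theta+o(1).
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

\begin{cor}
If $J<\infty$, then for every $\alpha\ge1$ the $\alpha$-NML predictor with Jeffreys' prior satisfies
\begin{equation}
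\limsup_{n\to\infty}\big[R_{\max}(\hat p_\alpha)-R_n\big]\le\frac1\alpha\Big(8m+\frac d2\log(2\pi\alpha)\Big).
\end{equation}
\end{cor}
\begin{IEEEproof}
The derivation of \eqref{aM} applies to the prior $j/J$ with $M=e^{8m}\lceil\alpha n\rceil^{d/2}J$. Now use Theorem~\ref{asym} with $k=0$.
\end{IEEEproof}

For $\alpha=1$, this says that the Jeffreys mixture is asymptotically within $O(d)$ of NML whenever it is defined. The exact value $\frac d{2\alpha}\log2$ for DMS \cite{bg} shows that the linear dependence on $d$ cannot be improved. The hypothesis $J<\infty$ holds for every finite alphabet. Indeed, by Cauchy-Binet, $j(\theta)$ is then at most a finite linear combination of functions $\sqrt{p_\theta(x^m)}$ with $\det V(x^m)>0$, and each of these is integrable.

The finite-sample bounds also extend to luckiness. For $n\ge\max\{m,k\}$ and $0<\delta<1$,
\begin{equation}
R_n(L)-10m\le\log\int L\,j_n\,d\theta\le(1-\delta)R_n(L)+2\delta R_n(\sqrt L)+d\log\frac9\delta .
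\end{equation}
For the first inequality, note that $L(\theta)p_\theta(x^n)$ is proportional to $e^{(n+k)q_y(\theta)}$ for some $y\in\mathcal C$. Apply \eqref{global} at length $2n$, and use $j_{2n}\le(2e)^mj_n$. For the second, repeat the proof of \eqref{delta} with $\log L$ added to $\ell$. One adds $\log L$ inside the supremum defining $\Phi(\mathbf 1)$, and $\frac12\log L$ inside those defining $\Phi(c)$ and $\Phi(\mathbf 1_A)$.

\section{Conclusion}

We showed that one explicit prior describes the minimax regret of every regular exponential family, at every length exceeding the dimension. Its mixtures and $\alpha$-NML predictors are first-order optimal whenever $n/d\to\infty$. The inequality behind this also removes the compactness assumption from Rissanen's formula.

We did not optimize the constants or study the cost of computing the predictors. We do not know whether the error $O(d\log(2+R_n/d))$ in Theorem~\ref{main} can always be reduced to $O(d)$. Also, \eqref{a2} degenerates as $\alpha\to1$, so a matching finite-sample lower bound for the average regret remains open.

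\appendices

\section{Proof of Lemma~\ref{vertex}}\label{appA}

We use the Mecke formula \cite[Thm.~4.4]{lp}. For a Poisson process $\omega$ with intensity $\nu$ and a function $h\ge0$ that is symmetric in the points of $B$,
\[
\E\sum_{B\subset\omega,\,|B|=k}h(B,\omega)=\frac1{k!}\int\E\,h(B,\omega\cup B)\,\nu^k(dB).
\]
By translating $\theta$ and changing the base measure, we may assume that $\theta_0=0$ and that $\mu$ is a probability measure. In Steps 1--3, $\mathcal X$ is finite and $\mu(x)>0$ for all $x$.

\emph{Step 1: construction.} For $\eta=(\eta_0,\theta)\in\R^m$, put $r=\eta_0+\Lambda(\theta)$. The map $\eta\mapsto(r,\theta)$ has Jacobian one. Define
\[
\lambda_\eta(x)\triangleq n\mu(x)e^{\eta\cdot t(x)}=ne^r\,p_\theta(x)\mu(x),\qquad b_x\triangleq\tfrac n2\mu(x),\qquad b\triangleq\sum_xb_xt(x).
\]
Let $\omega$ be a Poisson process of points $(x,u,a)\in\mathcal X\times\R\times[0,1]$ with intensity $n\mu(x)e^u\,du\,da$. Almost surely, only finitely many points lie below each level of $u$. Thus
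\begin{equation}
H(\eta)\triangleq\sum_{(x,u,a)\in\omega}a\,(\eta\cdot t(x)-u)_+-\eta\cdot b
\end{equation}
is finite, convex and locally piecewise linear, and $\E H(0)=n/2$.

Let $\tau_x\ge0$ be the least level at which the marks $a$ of the points of type $x$ with $u\le\tau_x$ sum to at least $2b_x$. Then $\E\tau_x<\infty$, and treating each type separately gives
\begin{equation}\label{coer}
H(\eta)\ge\sum_xb_x\big(|\eta\cdot t(x)|-2\tau_x\big).
\end{equation}
So $H$ has a nonempty compact set of minimizers. Let $\eta^*$ be the lexicographically smallest one, and let $(r,\vartheta)$ be the corresponding pair. Since $H(\eta^*)\le H(0)$, \eqref{coer} shows that $\E\|\eta^*\|<\infty$.

Below, ``minimizer'' always refers to this tie-breaking rule, that is, to the lexicographic order on $(H(\eta),\eta)$. For a convex function, a local minimizer in this sense is the global one.

Call a point of $\omega$ \emph{active} if $u=\eta^*\cdot t(x)$. The vectors $t(x)$ of the active points span $\R^m$. Otherwise $H$ would be affine on a short segment centered at $\eta^*$, and one of its ends would be smaller in our order. Almost surely these vectors are also linearly independent, because a dependence among them would impose a linear relation on continuously distributed levels $u$. Hence there are exactly $m$ active points.

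\emph{Step 2: proof of \eqref{close}.} Fix $\omega$, $x$ and $a$, and write $t=t(x)$ and $s=\eta^*\cdot t$. Let $\eta^u$ be the minimizer after the point $(x,u,a)$ is added to $\omega$. Let $\eta^\circ$ be the minimizer of $H(\eta)+a\,\eta\cdot t$, and put $s^\circ=\eta^\circ\cdot t$. If there is no such minimizer, put $s^\circ=-\infty$.

On the half-space $\eta\cdot t<u$, the new objective equals $H$. On $\eta\cdot t>u$, it equals $H+a\,\eta\cdot t$ up to a constant. Since local minimizers are global,
\[
\eta^u\cdot t<u\iff s<u,\qquad\qquad\eta^u\cdot t>u\iff s^\circ>u,
\]
and $\eta^u=\eta^\circ$ in the second case. It follows that $s^\circ\le s$, and that the added point is active exactly when $s^\circ\le u\le s$. Therefore
\begin{equation}
\int_\R\big[(\eta^u\cdot t-u)_++\mathbf 1\{\eta^u\cdot t=u\}\big]e^u\,du=e^{s^\circ}+(e^s-e^{s^\circ})=e^s.
\end{equation}
Multiply by $a\,n\mu(x)$, integrate over $a$, sum over $x$, and take expectations. By the Mecke formula,
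\begin{align*}
\frac n2\,\E e^r&=\E\sum_{(x,u,a)\in\omega}a\big[(\eta^*\cdot t(x)-u)_++\mathbf 1\{\eta^*\cdot t(x)=u\}\big]\\
&\le\E\big[H(\eta^*)+\eta^*\cdot b\big]+m\;\le\;\frac n2+\E[\eta^*\cdot b]+m.
\end{align*}
Since $\eta^*\cdot b=\frac n2\big(r-D(0\|\vartheta)\big)$, this is \eqref{close}.

\emph{Step 3: proof of \eqref{dens}.} For fixed $\eta$, the types of the points with $u<\eta\cdot t(x)$ form a Poisson sample $\Xi_\eta$ with intensity $\lambda_\eta$. Their marks are independent and uniform. Let $Y(\eta)$ be the sum of $a\,t(x)$ over these points.

For a set $B$ of $m$ points with $\det t_B\ne0$, let $\eta_B$ solve $\eta\cdot t(x_i)=u_i$ for $i\in B$, and let $\Pi_B=\sum_{i\in B}[0,1]\,t(x_i)$. If $B$ is the active set, then $\eta^*=\eta_B$, and the condition $0\in\partial H(\eta^*)$ implies $b-Y(\eta_B)\in\Pi_B$. For a Borel set $E$, we may therefore bound $\Pr\{\eta^*\in E\}$ by the expected number of $B\subset\omega$ with $\eta_B\in E$ and $b-Y(\eta_B)\in\Pi_B$.

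The points of $B$ do not contribute to $Y(\eta_B)$. Apply the Mecke formula, and change variables from $(u_i)_{i\in B}$ to $\eta$, with Jacobian $|\det t_B|$. This shows that $\eta^*$ has a density $f$ with
\[
f(\eta)\le\frac1{m!}\sum_{B=(x_1,\dots,x_m)}\ \prod_{i}\lambda_\eta(x_i)\,|\det t_B|\,\Pr\{b-Y(\eta)\in\Pi_B\}.
\]
Condition on $\Xi_\eta$ and apply \eqref{cube2}. Then use the Mecke formula for $\Xi_\eta$, followed by \eqref{cb}. With the convention $0/0=0$,
\begin{align*}
f(\eta)&\le\frac{2^{m/2}}{m!}\sum_{B}\prod_i\lambda_\eta(x_i)\;\E\frac{(\det t_B)^2}{\sqrt{\det G(\Xi_\eta\cup B)}}\\
&=2^{m/2}\,\E\sum_{B\subset\Xi_\eta}\frac{(\det t_B)^2}{\sqrt{\det G(\Xi_\eta)}}
=2^{m/2}\,\E\sqrt{\det G(\Xi_\eta)} .
\end{align*}
The last expectation is $\E W_N(\theta)$, where $N$ is Poisson with mean $ne^r$ and $W_N=0$ for $N<m$. By \eqref{W}, $W_N\le W_n\big(1+(N)_m/(n)_m\big)$ for every $N$. Since $\E(N)_m=(ne^r)^m$ and $(n)_m\ge(n/e)^m$, we obtain \eqref{dens}.

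\emph{Step 4: general alphabets.} Let $T_l=\E_0[T\mid\mathcal F_l]$, where the finite $\sigma$-fields $\mathcal F_l$ increase to $\sigma(T)$. Since $0$ is interior to $\Theta$, $T$ has all moments, and $T_l\to T$ almost surely and in $L^2$. For all large $l$, $T_l$ defines a $d$-dimensional family on a finite alphabet, with $\E_0T_l=\E_0T$. We mark its quantities with the index $l$.

By Jensen's inequality and Fatou's lemma, $\Lambda_l\uparrow\Lambda$ on all of $\R^d$. So $D_l(0\|\cdot)\uparrow D(0\|\cdot)$, where the limit is $+\infty$ outside $\Theta$. Let $(r_l,\vartheta_l)$ be the pairs given by Steps 1--3. For $l\ge l'$,
\[
\E\big[\psi(r_l)+D_{l'}(0\|\vartheta_l)\big]\le2m/n.
\]
The integrand is continuous and has compact sublevel sets. Hence a subsequence converges in law to a pair $(r,\vartheta)$ that satisfies the same bound for every $l'$. Monotone convergence gives \eqref{close}, and in particular $\vartheta\in\Theta$ almost surely.

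It remains to pass to the limit in \eqref{dens}. We have
\[
W_{n,l}(\theta)=e^{-n\Lambda_l(\theta)}\,\E_0\Big[e^{\theta\cdot\sum_iT_l(X_i)}\sqrt{\det G_l(X^n)}\Big].
\]
For compact $K\subset\Theta$, choose $\epsilon>0$ with $(1+2\epsilon)K\subset\Theta$. By H\"older's and Jensen's inequalities, the random variable in brackets is bounded in $L^{1+\epsilon}$, uniformly in $l$ and $\theta\in K$. Also $\Lambda_l(\theta)\ge\theta\cdot\E_0T$. So $W_{n,l}\to W_n$ pointwise and boundedly on $K$. Testing against nonnegative continuous functions with compact support in $\R\times\Theta$ proves \eqref{dens} for the limit.

\section{Proof of Theorem~\ref{asym}}\label{appB}

Put $s=n+k$ and $c_s=(s/2\pi)^{d/2}$, so that $c_s/c_n\to1$. As a function of $\theta$, $L(\theta)p_\theta(x^n)$ is proportional to $e^{sq_y(\theta)}$, with $y=(n\bar T+k\nabla\Lambda(\theta_1))/s\in\mathcal C$. We use Laplace's method only on compact sets, in the form
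\begin{equation}\label{lap}
c_s\int_Oe^{-sD(\theta_0\|\theta)}j(\theta)\,d\theta\to1.
\end{equation}
This holds uniformly over $\theta_0$ in a compact set, and over sets $O$ that contain a ball of fixed radius around $\theta_0$ and lie in a fixed compact subset of $\Theta$.

\emph{Lower bound.} Let $K\subset\Theta$ be compact and convex, and let $\theta_y$ maximize $q_y$ on $K$. First-order optimality gives $q_y(\theta)\le q_y(\theta_y)-D(\theta_y\|\theta)$ on $K$. By \eqref{lap}, uniformly in $x^n$,
\begin{equation}\label{lb}
c_s\int_KL\,p_\theta(x^n)\,j\,d\theta\le(1+o(1))\sup_\theta L(\theta)p_\theta(x^n).
\end{equation}
Integrate over $x^n$, let $n\to\infty$, and then let $K\uparrow\Theta$. This gives the lower bound in 1).

\emph{Upper bound.} Assume $\int Lj\,d\theta<\infty$. Take compact sets $K,K'\subset\Theta$ with $K$ in the interior of $K'$, and put $M=2e^{8m}(2\pi)^{d/2}$. We claim that, uniformly in $y\in\mathcal C$,
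\begin{equation}\label{ub}
\sup_\theta e^{sq_y}\le(1+o(1))\,c_s\int e^{sq_y}\,(1+M\mathbf 1_{\Theta\setminus K})\,j\,d\theta .
\end{equation}
For $y\in\nabla\Lambda(K')$, this follows from \eqref{lap}. If the supremum is infinite, so is the integral, by \eqref{global}.

In the remaining case, the gradient $y-\nabla\Lambda(\theta)$ of $q_y$ is bounded away from zero on $K$, uniformly in $y$. Since $\nabla^2\Lambda$ is bounded on $K'$, a step of fixed small length along this gradient increases $q_y$ by some fixed $\gamma>0$. Thus $\sup_Ke^{sq_y}\le e^{-s\gamma}\sup_\Theta e^{sq_y}$. Theorem~\ref{dom} and Lemma~\ref{growth} now give, for large $n$,
\[
\int_{\Theta\setminus K}e^{sq_y}j\,d\theta\ge\Big(e^{-8m}\lceil s\rceil^{-d/2}-e^{-s\gamma}\int_Kj\,d\theta\Big)\sup_\theta e^{sq_y}\ge\frac{\sup_\theta e^{sq_y}}{Mc_s}.
\]
This proves \eqref{ub}.

Hence the mixture with prior proportional to $(1+M\mathbf 1_{\Theta\setminus K})Lj$ has luckiness regret at most
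\[
\log c_n+\log\Big(\int_\Theta Lj\,d\theta+M\int_{\Theta\setminus K}Lj\,d\theta\Big)+o(1).
\]
This also bounds $R_n(L)$. Since $M$ does not depend on $K$, letting $K\uparrow\Theta$ slowly enough with $n$ proves 1).

\emph{Subsets.} Let $k=0$. For the lower bound in 2), restrict the integral in \eqref{lb} to $K\cap\operatorname{int}A$, and integrate over $\{\hat\theta\in A\}$. For $\theta\in\operatorname{int}A$ we have $\Pr_\theta\{\hat\theta\in A\}\to1$, so dominated convergence applies. Then let $K\uparrow\Theta$.

For the upper bound, let $y=\nabla\Lambda(\theta_0)$ with $\theta_0\in A$. Once $3m/n<\epsilon$, the proof of \eqref{ub} works with all integrals restricted to $A^\epsilon$, using \eqref{local} in place of \eqref{global}. Thus
\[
\limsup_n\frac1{c_n}\int_{\{\hat\theta\in A\}}p^*\,dx^n\le\int_{A^\epsilon}j\,d\theta+M\int_{A^\epsilon\setminus K}j\,d\theta.
\]
Let $K\uparrow\Theta$ and then $\epsilon\downarrow0$. The function $D(\cdot\|\theta)$ increases along rays from $\theta$, so $\bigcap_\epsilon A^\epsilon$ lies in the closure of $A$. The right side therefore tends to $\int_Aj\,d\theta$.

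\section{Mixtures can fail when $n\le d/2$}\label{appC}

Let $d=2k-1$ and $n<k$. The alphabet consists of the integers $1,\dots,M$ and of their $k$-element subsets $A$. For a large $\beta$, set
\[
T(i)=(i,i^2,\dots,i^d),\quad\mu(i)=e^{-\beta i^{2k}},\quad T(A)=\frac1k\sum_{i\in A}T(i),\quad\mu(A)=M^{-k}\prod_{i\in A}\mu(i)^{1/k}.
\]
The symbol probabilities $P_\theta$ satisfy $M^kP_\theta(A)=\prod_{i\in A}P_\theta(i)^{1/k}\le1$. Hence $S_1\le M+1$ and $R_n\le n\log(M+1)$.

The function $i\mapsto-\log P_\theta(i)$ is a polynomial of degree $2k$ with leading coefficient $\beta$, and it is nonnegative on $1,\dots,M$. Its divided difference on any $2k+1$ of these integers equals $\beta$. So at most $2k$ integers have $P_\theta(i)>e^{-\beta/(2k+1)}$. If $\beta$ is large enough, it follows that
\[
\sum_A\big(M^kP_\theta(A)\big)^n\le4^k\qquad\text{for all }\theta.
\]
Every mixture therefore gives some sequence $(A,\dots,A)$ probability at most $M^{-kn}4^k/\binom Mk$.

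On the other hand, for each $A$ there is a $\theta$ with $P_\theta(i)\propto\exp\big(-\beta\prod_{l\in A}(i-l)^2\big)$. For large $\beta$, it gives $P_\theta(i)\ge1/(k+2)$ for all $i\in A$, and hence $M^kP_\theta(A)\ge1/(k+2)$. Thus $R_n\ge\log(M/(k+2))$, and every mixture has worst-case regret at least
\[
\log\binom Mk-k\log4-n\log(k+2).
\]
As $M\to\infty$, this is at least $(\frac{d+1}{2n}-o(1))R_n$.

\end{document}
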